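\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Ans}{\mathbb{A}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Qu}{\mathbb{Q}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pfin}{\mathcal{P}_{\mathit{fin}}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\rs}{\mathbin{\upharpoonright}}

\title{Dependency-Directed Learning and the\\
Strong Completeness of Interactive Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
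\noindent
Berardi and de'Liguoro proved that a solution which is valid in all models of a
layered knowledge structure has an interactive realizer. We strengthen their
completeness theorem. Every such realizer reaches a witness along every run of a
non-deterministic, parallel learning process that is obliged to retract only
false answers and their dependents. The levels may be transfinite, and the truth
of an answer may depend on answers of its own level. The proof rests on a
finiteness theorem: all runs from a given state draw their new answers from one
finite set, which in the effective case can be computed in advance.
\end{abstract}

\section*{Introduction}

A classical proof of an existential statement can be read as a strategy for
finding a witness by trial and error \cite{Coq95}. Berardi and de'Liguoro
\cite{BdL14} gave this reading a topological form. An agent holds a \emph{state
of knowledge}, from which she computes a candidate witness, and a continuous map
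called a \emph{realizer} proposes answers to add to her state. Answers are
arranged in levels, and the truth of each depends on what is known at lower
levels. The completeness theorem \cite[Theorem~4.8]{BdL14} says that the
candidate is correct in every model if and only if, for some realizer, it is
correct in every sound state at which the realizer has nothing to propose.

That theorem does not say that an agent who follows the realizer ever arrives at
such a state. New answers falsify old ones, and an agent who merely drops the
falsified answers may go on forever. The known remedies discard much more: either
all answers above the level of the new one or, when there are two levels, all
hypotheses acquired after a falsified one. At the end of \cite[\S 5]{BdL14} three
improvements are called for: more levels, the simultaneous addition of any
consistent set of proposals, and retraction governed by logical dependency rather
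than by time.

Our main result, Theorem~\ref{thm:main}, is a strong form of completeness that
achieves all three. A candidate is correct in every model if and only if some
realizer \emph{learns} it, meaning that all its dependency-directed runs, from all
sound states, stop at a correct witness. Moreover the realizers that learn it are
exactly those that realize it, and the runs from a given state have a common
finite bound. The levels are arbitrary countable ordinals. The layering
hypothesis is replaced by a weaker one, which is also necessary for valuations
that do not consult higher levels.

Termination comes from a fact in which truth plays no part
(Theorem~\ref{thm:finite}). If each answer is kept only as long as its ancestors
of higher priority, a continuous strategy can be made to produce only finitely
many answers, however one adds, retracts and recombines them.

\medskip
The plan is as follows. A diverging learner, presented in \S\ref{sec:example},
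serves as the running example. In \S\ref{sec:states} we recall knowledge spaces
and weaken the layering condition. Runs are defined in \S\ref{sec:runs}, and their
termination is derived from the finiteness theorem in \S\ref{sec:finite}. In
\S\ref{sec:complete} we prove strong completeness and examine its hypotheses.
In \S\ref{sec:algo} we give the resulting algorithm. There we also show that,
over a layered structure, a suitably chosen realizer needs no bookkeeping at all.

\subsection*{Related works}

Erasing everything above the level of a new answer goes back to Ackermann's
treatment of the $\varepsilon$-substitution method \cite{Ack40}, whose strong
termination for arithmetic was proved by Mints \cite{Min96}. Avigad's update
procedures \cite{Avi02} abstract from this method, and Aschieri \cite{Asc11}
extended them to transfinite levels, with deterministic learning processes. The
result closest to ours is due to Berardi and de'Liguoro \cite{BdL13}. They prove
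termination for levels below $\omega$, when each step adds any non-empty
consistent set of proposals of one level and erases all higher levels. Their
algorithm in \cite[\S 5]{BdL14} erases less, but is proved correct for two levels
only. Both of these algorithms are special cases of our runs. We know of no
earlier termination theorem for dependency-directed retraction over knowledge
spaces, even with two levels.

Labelling a belief with those it came from is the idea of truth maintenance
\cite{Doy79,deK86}, and Ginsberg's dynamic backtracking \cite{Gin93} uses it to
avoid erasing unrelated work. Such searches range over a space that is finite
from the outset. Here there may be infinitely many questions, each with
infinitely many answers, and the difficulty is to prove finiteness; the
lexicographic count that follows is standard. Our finiteness proof carries a
counterexample through limit ordinals, in the style of open induction
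\cite{Rao88,Pow20} and of \cite{BdL13}, but it applies this method to finite sets
of candidate answers instead of states.

\section{Learning by trial and retraction}\label{sec:example}

We begin with a concrete instance of the divergence described informally in
\cite[\S 5]{BdL14}. There are \emph{facts} $a_0,a_1,\ldots$, each the only answer
to a question of its own, and \emph{hypotheses} $h_0,h_1,\ldots$, divided between
two questions:
\[ p_0=\{h_0,h_2,h_4,\ldots\},\qquad p_1=\{h_1,h_3,h_5,\ldots\}. \]
The agent holds at most one answer to each question. Facts are always true, and
$h_n$ is true as long as $a_n$ is not held. Her strategy proposes $h_0$ if she
holds no hypothesis, $h_{n+1}$ if $h_n$ is her only hypothesis, and $a_n$ if she
holds $h_n$ and $h_m$ with $n<m$. A proposal is withheld if it is false or if its
question is already answered.

If she retracts false answers only, she never stops:
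\begin{equation}\label{eq:loop}
\emptyset,\quad\{h_0\},\quad\{h_0,h_1\},\quad\{a_0,h_1\},\quad
\{a_0,h_1,h_2\},\quad\{a_0,a_1,h_2\},\quad\ldots
\end{equation}
The trouble is that $h_1$ was proposed because of $h_0$ and outlives it. Had $h_1$
been retracted with $h_0$, the process would have ended at $\{a_0\}$. But she
cannot retract \emph{everything} that was proposed because of $h_0$, for this
includes $a_0$, and she would be back at $\emptyset$.

Thus some dependencies must be respected and others forgotten. We shall
well-order the questions, and let an answer remember just those of its ancestors
whose questions come before its own.

\section{Knowledge spaces and weak layering}\label{sec:states}

Apart from thin sets and weak layering, the notions of this section come from
\cite{BdL14}.

\begin{definition}[States]
A \emph{knowledge structure} is a non-empty countable set $\Ans$ of
\emph{answers} with an equivalence relation $\sim$. The classes $[x]$ are the
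\emph{questions}, and they form the set $\Qu$. A subset of $\Ans$ is a
\emph{state} if it meets each question in at most one element, and is \emph{thin}
if it meets each question in a finite set. States $X,Y$ \emph{agree} on a question
$q$ if $X\cap q=Y\cap q$. In the space $\St$ of states, a basic neighbourhood of
$X$ consists of the states that agree with $X$ on a given finite set of questions.
\end{definition}

All other spaces, including the set $\Pfin(\Ans)$ of finite sets of answers, are
discrete. As an oracle, a state $X$ is given by the map $x\mapsto X\cap[x]$.

\begin{lemma}\label{lem:compact}
If $r:\St\to\Pfin(\Ans)$ is continuous and $E$ is thin, then
$\bigcup\{r(X)\mid X\in\St,\ X\subseteq E\}$ is finite.
\end{lemma}

\begin{proof}
The states included in $E$ form a product of finite discrete spaces, one for each
question. This product is compact, so its image in a discrete space is finite.
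\end{proof}

\begin{definition}[Valuations and Levels]\label{def:val}
A \emph{valuation} is a continuous map
$\tr:\Ans\times\St\to\{\mathsf{true},\mathsf{false}\}$. An answer $x$ is
\emph{true at} $X$ if $\tr(x,X)=\mathsf{true}$, and \emph{new at} $X$ if in
addition $X\cap[x]=\emptyset$. A state is \emph{sound} if all its members are true
at it. A \emph{model} is a sound state at which no answer is new.

A \emph{level map} $\lev$ assigns countable ordinals to answers and is constant on
each question. Put $X\rs\beta=\{x\in X\mid\lev(x)<\beta\}$. The structure
$(\Ans,\sim,\lev,\tr)$ is:
\begin{enumerate}
\item \emph{layered} if $\tr(x,X)=\tr(x,X\rs\lev(x))$ for all $x$ and $X$;
\item \emph{weakly layered} if $(X\rs(\lev(x)+1))\cup\{x\}$ is sound whenever $X$
is sound and $x$ is new at $X$.
\end{enumerate}
\end{definition}

A layered structure is weakly layered. Indeed the state in (2) coincides with $X$
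below $\lev(x)$, so its members have the same truth values at it as at $X$. The
structure of \S\ref{sec:example} is layered, with facts at level $0$ and
hypotheses at level $1$.

\begin{example}\label{ex:weak}
Suppose that the truth of each $x$ depends only on the levels $\le\lev(x)$, and is
preserved when answers of level $\lev(x)$ are added. Then (2) holds. This allows
positive recursion inside a level, as in locally stratified logic programs
\cite{Prz88}. For instance, take singleton questions $\{x_n\}$ of level $0$, with
$x_n$ true at $X$ just when $x_{n+1}\in X$. No level map makes this valuation
layered, since the levels of the $x_n$ would have to decrease. The sound state
$\{x_0,x_1,\ldots\}$ has no non-empty finite sound subset, so the approximation
lemma used in \cite[Lemma~4.6]{BdL14} to obtain finite sound zeros fails.

Negative dependencies inside a level can occur too. Take the vertices of a
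countable locally finite graph as answers to distinct questions of level $0$, and
let a vertex be true at $X$ when it has no neighbour in $X$. The sound states are
the independent sets, so (2) holds, while a single edge rules out any layering.
\end{example}

\begin{definition}[Validity and Realizability]
A \emph{realizer} is a continuous $r:\St\to\Pfin(\Ans)$ such that, for every $X$,
each member of $r(X)$ is new at $X$. A \emph{zero} of $r$ is a state $X$ with
$r(X)=\emptyset$. Let $C$ be a countable set, $\alpha:\St\to C$ a continuous map
and $P\subseteq C$. We write:
\begin{enumerate}
\item $\models\alpha:P$ if $\alpha(X)\in P$ for every model $X$;
\item $r\vdash\alpha:P$ if $\alpha(X)\in P$ for every sound zero $X$ of the
realizer $r$;
\item $\vdash\alpha:P$ if $r\vdash\alpha:P$ for some realizer $r$.
\end{enumerate}
\end{definition}

The next lemma is the completeness theorem of \cite{BdL14}. We include their
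argument to make it plain that levels are not involved.

\begin{lemma}[Berardi and de'Liguoro]\label{lem:BdL}
For any valuation, $\models\alpha:P$ if and only if $\vdash\alpha:P$. In that case
the realizer can be taken recursive in $\alpha$, $P$, $\sim$ and $\tr$.
\end{lemma}

\begin{proof}
Models are sound zeros of all realizers, which gives one implication. Assume
$\models\alpha:P$ and enumerate $\Ans$. Call $x$ a \emph{defect} of $X$ if it is
new at $X$, or belongs to $X$ and is false at $X$. For fixed $x$ both conditions
are clopen. If $\alpha(X)\in P$ put $r(X)=\emptyset$. Otherwise $X$ is not a model
and has a first defect $x$; put $r(X)=\{x\}$ if $x$ is new at $X$, and
$r(X)=\emptyset$ if not. Each value is determined by finitely many clopen tests,
so $r$ is a realizer, recursive in the data. All defects of a sound state are new,
hence $r\vdash\alpha:P$.
\end{proof}

\section{Dependencies and learning runs}\label{sec:runs}

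A \emph{priority order} is a well-order $\prec$ of $\Qu$ in which questions of
lower level come first. One is obtained by well-ordering each level in any way.
Fix a priority order and a realizer $r$. We write $y\prec x$ for $[y]\prec[x]$,
and $X_{\prec x}$ for $\{y\in X\mid y\prec x\}$.

\begin{definition}[Configurations]
A \emph{configuration} $(X,d)$ is a state $X$ together with a \emph{record}
$d(y)\subseteq X_{\prec y}$ for each $y\in X$. A set $Y\subseteq X$ is
\emph{closed} if $d(y)\subseteq Y$ for all $y\in Y$. For $u\subseteq X$ we put
\[ \overline{u}=\bigcup_{y\in u}\bigl(d(y)\cup\{y\}\bigr). \]
\end{definition}

We regard $x$ as proposed because of $u$ whenever $x\in r(u)$, and then call $u$ a
\emph{reason} for $x$. If $x\in r(X)$, the state $X$ itself is a reason. So is the
finite part of $X$ which $r$ consults, and there may be smaller ones. The agent
may choose any of them.

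\begin{definition}[Steps and Runs]\label{def:step}
A \emph{step} leads from a configuration $(X,d)$ with $r(X)\neq\emptyset$ to a
configuration $(X',d')$ obtained as follows.
\begin{enumerate}
\item\label{st:add} Choose a non-empty finite state $U$ of answers to questions
unanswered in $X$, and for each $x\in U$ a reason $u_x\subseteq X$.
\item\label{st:rec} Extend $d$ to $X\cup U$ by
$d(x)=(\overline{u_x})_{\prec x}$ for $x\in U$. Choose a closed
$X'\subseteq X\cup U$, and let $d'$ be the restriction of $d$ to $X'$.
\item\label{st:prog} The state $X'$ must be sound and include
$X_{\prec z}\cup\{z\}$, where $z$ is the $\prec$-least member of $U$.
\end{enumerate}
A \emph{run} from a sound state $X$ is a finite or infinite sequence of steps
starting from $X$ with all records empty. It is \emph{maximal} if it is infinite
or cannot be prolonged.
\end{definition}

The members of $U$ may have different levels, and they need not belong to $r(X)$:
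a proposal computed earlier can be used for as long as its reason is held. Among
the answers after $z$, the agent may keep as many or as few as she likes, provided
the result is sound and closed.

\begin{lemma}\label{lem:progress}
Over a weakly layered structure, every finite maximal run ends in a sound zero
of $r$.
\end{lemma}

\begin{proof}
Let $(X,d)$ be the last configuration; $X$ is sound by definition. If $x\in r(X)$,
take $U=\{x\}$, $u_x=X$ and $X'=(X\rs(\lev(x)+1))\cup\{x\}$. This $X'$ is an
initial segment of $X\cup\{x\}$ under $\prec$, so it is closed and includes
$X_{\prec x}$. It is sound by weak layering. Thus the run is not maximal.
\end{proof}

\begin{example}\label{ex:run}
In \S\ref{sec:example}, put the facts first and let $p_0\prec p_1$. At $\{h_0\}$
the only reason for $h_1$ is $\{h_0\}$, so $d(h_1)=\{h_0\}$. Next $a_0$ is added
with reason $\{h_0,h_1\}$ and empty record. Soundness then excludes $h_0$, and
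closedness excludes $h_1$. The only maximal run from $\emptyset$ is therefore
$\emptyset,\{h_0\},\{h_0,h_1\},\{a_0\}$.
\end{example}

\begin{example}\label{ex:old}
Over layered structures the earlier algorithms perform steps with $u_x=X$. In
\cite{BdL13}, $U\subseteq r(X)$ has a single level $n$ and
$X'=(X\rs(n+1))\cup U$, a sound initial segment of $X\cup U$.

In \cite[\S 5]{BdL14} there are two levels and $U=\{x\}$. An answer $y$ is removed
if some falsified answer has level and time stamp not exceeding those of $y$. Only
answers of level above $\lev(x)$ are removed, and the result is sound by
\cite[Lemma~5.1]{BdL14}. It is closed because the members of $d(y)$ have level and
time stamp not exceeding those of $y$.
\end{example}

\section{Finiteness of the set of proposals}\label{sec:finite}

Until Theorem~\ref{thm:finite} inclusive, $r$ is any continuous map
$\St\to\Pfin(\Ans)$ and $\prec$ is any well-order of $\Qu$. List the questions
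increasingly as $(q_\xi)_{\xi<\theta}$, and write $\pos(x)=\xi$ when $x\in q_\xi$.
The answers available at a state $X$ form the set
\[ \rho(X)=\{x\in\Ans\mid X\cap[x]=\emptyset
   \text{ and } x\in r(u)\text{ for some }u\subseteq X\}. \]
We describe a family of states large enough to account for all runs at once. It
has a parameter $\xi$: answers at positions below $\xi$ are taken from a given
stock $E$, while later ones may also be generated by $r$.

\begin{definition}[Generated States]
For $E\subseteq\Ans$ and $\xi\le\theta$, let $\F(E,\xi)$ be the least family $\F$
of states such that:
\begin{itemize}
\item[(F1)] every state included in $E$ belongs to $\F$;
\item[(F2)] every union of members of $\F$ which is a state belongs to $\F$;
\item[(F3)] if $X\in\F$, $x\in\rho(X)$ and $\pos(x)\ge\xi$, then
$X_{\prec x}\cup\{x\}\in\F$.
\end{itemize}
Put $R(E,\xi)=\bigcup\{\rho(X)\mid X\in\F(E,\xi)\}$.
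\end{definition}

Note that $R(E,\xi)$ collects the available answers at all positions, including
those below $\xi$.

\begin{lemma}\label{lem:compare}\hfill
\begin{enumerate}
\item\label{c:low} If $y\in X\in\F(E,\xi)$ and $\pos(y)<\xi$, then $y\in E$.
\item\label{c:stock} Let $\xi\le\eta\le\theta$ and $E\subseteq E'$. Suppose that
every $x\in R(E,\xi)\cap R(E',\eta)$ with $\xi\le\pos(x)<\eta$ belongs to $E'$.
Then $\F(E,\xi)\subseteq\F(E',\eta)$, and hence $R(E,\xi)\subseteq R(E',\eta)$.
\item\label{c:skip} If $\xi<\theta$, $X\in\F(E,\xi)$ and $X\cap q_\xi=\emptyset$,
then $X\in\F(E,\xi+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{c:low}) The property holds of the states in (F1) and is preserved by (F2)
and (F3).

(\ref{c:stock}) It suffices to show that $\mathcal{I}=\F(E,\xi)\cap\F(E',\eta)$
satisfies the conditions defining $\F(E,\xi)$. This is clear for (F1) and (F2).
For (F3), let $X\in\mathcal{I}$, $x\in\rho(X)$ and $\pos(x)\ge\xi$. Then
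$Y=X_{\prec x}\cup\{x\}$ belongs to $\F(E,\xi)$. If $\pos(x)\ge\eta$, it belongs to
$\F(E',\eta)$ by (F3). Otherwise $x\in E'$ by hypothesis, and
$X_{\prec x}\subseteq E'$ by part (\ref{c:low}) applied to $\F(E',\eta)$. So
$Y\in\F(E',\eta)$ by (F1).

(\ref{c:skip}) Let $\mathcal{G}$ consist of the members of $\F(E,\xi+1)$ and of all
states that meet $q_\xi$. We show that $\mathcal{G}$ satisfies the conditions
defining $\F(E,\xi)$. Condition (F1) is clear. In (F2), either some term of the
union meets $q_\xi$, and then so does the union, or all terms lie in
$\F(E,\xi+1)$, and then so does the union. For (F3), let $X\in\mathcal{G}$,
$x\in\rho(X)$ and $\pos(x)\ge\xi$, and put $Y=X_{\prec x}\cup\{x\}$. If
$\pos(x)=\xi$, or if $\pos(x)>\xi$ and $X$ meets $q_\xi$, then $Y$ meets $q_\xi$.
In the remaining case $X\in\F(E,\xi+1)$ and $\pos(x)\ge\xi+1$, so
$Y\in\F(E,\xi+1)$.
\end{proof}

The idea of the next proof is a dichotomy. If a question receives finitely many
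proposals, we move them into the stock. If it receives infinitely many, they were
all made at states where it was unanswered, so infinitely many proposals remain
when we stop generating answers to it.

\begin{theorem}[Finiteness]\label{thm:finite}
If $B$ is thin, then $R(B,0)$ is finite.
\end{theorem}

\begin{proof}
Suppose not. We construct an increasing sequence of sets $(E_\xi)_{\xi\le\theta}$,
with $E_0=B$ and with unions at limits, such that $E_{\xi+1}\setminus E_\xi$ is a
finite subset of $q_\xi$ and
\[ R(E_\xi,\xi)\text{ is infinite for every }\xi\le\theta. \]

\emph{Successor stage.} Let $N=R(E_\xi,\xi)\cap q_\xi$. If $N$ is finite, put
$E_{\xi+1}=E_\xi\cup N$. Then $R(E_\xi,\xi)\subseteq R(E_{\xi+1},\xi+1)$ by
Lemma~\ref{lem:compare}(\ref{c:stock}). If $N$ is infinite, put $E_{\xi+1}=E_\xi$.
Each $x\in N$ lies in $\rho(X)$ for some $X\in\F(E_\xi,\xi)$, and
$X\cap q_\xi=\emptyset$ by the definition of $\rho$. By
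Lemma~\ref{lem:compare}(\ref{c:skip}) we have $X\in\F(E_\xi,\xi+1)$. Hence
$N\subseteq R(E_{\xi+1},\xi+1)$. In both cases $R(E_{\xi+1},\xi+1)$ is infinite.

\emph{Limit stage.} Let $E_\lambda=\bigcup_{\xi<\lambda}E_\xi$, and suppose that
$R(E_\lambda,\lambda)$ is finite. As $\lambda$ is a limit, there is $\xi<\lambda$
such that no $x\in R(E_\lambda,\lambda)$ satisfies $\xi\le\pos(x)<\lambda$. The
hypothesis of Lemma~\ref{lem:compare}(\ref{c:stock}) then holds vacuously, and
gives $R(E_\xi,\xi)\subseteq R(E_\lambda,\lambda)$. This is impossible, because
$R(E_\xi,\xi)$ is infinite.

The final set $E_\theta$ is thin: $B$ is thin, and each question receives finitely
many further elements, at a single stage. By
Lemma~\ref{lem:compare}(\ref{c:low}), all members of $\F(E_\theta,\theta)$ are
included in $E_\theta$. So each element of $R(E_\theta,\theta)$ lies in $r(u)$ for
some state $u\subseteq E_\theta$. By Lemma~\ref{lem:compact},
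$R(E_\theta,\theta)$ is finite, a contradiction.
\end{proof}

We return to the runs of a realizer $r$ under a priority order $\prec$.

\begin{lemma}\label{lem:confine}
In a run from a state included in $B$, every configuration $(X,d)$ satisfies
$d(y)\cup\{y\}\in\F(B,0)$ for all $y\in X$, and every step has
$U\subseteq R(B,0)$.
\end{lemma}

\begin{proof}
By induction along the run. Initially $d(y)\cup\{y\}=\{y\}\subseteq B$, and (F1)
applies. Consider a step from $(X,d)$ and some $x\in U$. The set $\overline{u_x}$
is included in $X$, so it is a state, and it is a union of sets $d(y)\cup\{y\}$
with $y\in X$. Thus $\overline{u_x}\in\F(B,0)$ by (F2). It includes $u_x$ and does
not meet $[x]$, so $x\in\rho(\overline{u_x})\subseteq R(B,0)$. By (F3),
$d(x)\cup\{x\}=(\overline{u_x})_{\prec x}\cup\{x\}\in\F(B,0)$. The records of
surviving answers are unchanged.
\end{proof}

\begin{theorem}[Uniform Termination]\label{thm:term}
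Let $B$ be thin and $H=R(B,0)$. Every run from a state included in $B$ has fewer
than $2^{|H|}$ steps.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite} we can list $H$ as $z_1,\ldots,z_m$, in such a way
that $z_i\prec z_j$ implies $i<j$. Let $w(X)=\sum_{z_i\in X}2^{m-i}$, so that
$0\le w(X)<2^m$. In a step from $X$ to $X'$, the least member of $U$ is some
$z_j$, by Lemma~\ref{lem:confine}, and $z_j\in X'\setminus X$. If $i<j$ and
$z_i\in X$, then $[z_i]\neq[z_j]$, because $X$ does not meet $[z_j]$. Hence
$z_i\prec z_j$, and $z_i\in X'$ by clause (\ref{st:prog}) of
Definition~\ref{def:step}. Therefore
\[ w(X')-w(X)\ \ge\ 2^{m-j}-\sum_{i>j}2^{m-i}\ =\ 1. \qedhere \]
\end{proof}

Soundness has not been used in this section. By Example~\ref{ex:old},
Theorem~\ref{thm:term} contains the termination theorems of \cite{BdL13} and
\cite[\S 5]{BdL14}.

\section{Strong completeness}\label{sec:complete}

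Realizability concerns the states at which a strategy is silent. The following
notion concerns what happens when the strategy is executed.

\begin{definition}[Learning]
A realizer $r$ \emph{learns} $\alpha:P$, under a given priority order, if every
maximal run of $r$ from every sound state is finite and ends in a state $Y$ with
$\alpha(Y)\in P$.
\end{definition}

\begin{theorem}[Strong Completeness]\label{thm:main}
Let $(\Ans,\sim,\lev,\tr)$ be weakly layered, let $\prec$ be any priority order,
let $\alpha:\St\to C$ be continuous and let $P\subseteq C$.
\begin{enumerate}
\item\label{m:each} For every realizer $r$, we have $r\vdash\alpha:P$ if and only
if $r$ learns $\alpha:P$.
\item\label{m:some} We have $\models\alpha:P$ if and only if $\vdash\alpha:P$, if
and only if some realizer learns $\alpha:P$. Such a realizer can be taken
recursive in $\alpha$, $P$, $\sim$ and $\tr$.
\item\label{m:bound} If $r\vdash\alpha:P$ and $B$ is thin, there is a finite set
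$H$ of answers, determined by $r$, $\prec$ and $B$, with the following property.
Every maximal run of $r$ from a sound state $X\subseteq B$ ends, after fewer than
$2^{|H|}$ steps, in a sound zero $Y\subseteq X\cup H$ with $\alpha(Y)\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (\ref{m:bound}) take $H=R(B,0)$. It is finite by Theorem~\ref{thm:finite}, and
Theorem~\ref{thm:term} bounds the length of the run. The last state $Y$ is included
in $X\cup H$ by Lemma~\ref{lem:confine}, and is a sound zero by
Lemma~\ref{lem:progress}. So $\alpha(Y)\in P$.

Every state is thin, so (\ref{m:bound}) with $B=X$ gives the forward implication
of (\ref{m:each}). Conversely, let $r$ learn $\alpha:P$ and let $X$ be a sound zero
of $r$. The run from $X$ with no steps is maximal, so $\alpha(X)\in P$. Finally,
(\ref{m:some}) follows from (\ref{m:each}) and Lemma~\ref{lem:BdL}.
\end{proof}

In \cite{BdL14} finite zeros are obtained by approximating a model, a method that
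is unavailable here by Example~\ref{ex:weak}. We obtain both existence theorems
from learning instead.

\begin{corollary}
Over a weakly layered structure every realizer has a finite sound zero, and there
is a model.
\end{corollary}

\begin{proof}
For the first claim use Theorem~\ref{thm:main}(\ref{m:bound}) with $P=C$ and
$X=B=\emptyset$. If there were no model, then $\models\alpha:\emptyset$ would hold
for constant $\alpha$, and some run from $\emptyset$ would end in a state $Y$ with
$\alpha(Y)\in\emptyset$.
\end{proof}

We now show that the hypotheses on levels are needed, and that two natural ways of
shortening the records destroy termination.

\begin{proposition}[Sharpness]\label{prop:sharp}\hfill
\begin{enumerate}
\item Suppose that $\tr(x,X)$ depends only on $x$ and $X\rs(\lev(x)+1)$. If
Theorem~\ref{thm:main}(\ref{m:each}) holds for all $\prec$, $\alpha$ and $P$, then
the structure is weakly layered.
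\item If levels range over any linear order that is not a well-order, then
Theorem~\ref{thm:main}(\ref{m:some}) fails for some layered valuation.
\item If the answers to one fixed question are left out of all records, infinite
runs can occur over a layered structure with two levels.
\item If $\overline{u_x}$ is replaced by $u_x$ in Definition~\ref{def:step},
infinite runs can occur over a layered structure with three levels.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X$ be sound, let $x$ be new at $X$, and put $\beta=\lev(x)$. Define
$r(Y)=\{x\}$ if $x$ is new at $Y$, and $r(Y)=\emptyset$ otherwise. Then
$r\vdash\alpha:P$ for $\alpha=r$ and $P=\{\emptyset\}$. Choose $\prec$ with $[x]$
last in its level. Since $r$ learns $\alpha:P$ and $\alpha(X)\notin P$, there is a
step from $X$ to some $X'$, necessarily with $U=\{x\}$. It follows that
$X'\rs(\beta+1)=(X\rs(\beta+1))\cup\{x\}$. This state is sound, because $X'$ is
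sound and truth does not depend on higher levels.

(2) We use Yablo's paradox \cite{Yab93}. Take questions $c_n=\{(n,m)\mid m>n\}$,
for $n\in\Nat$, of strictly decreasing levels. Let $(n,m)$ be true at $X$ just when
$X\cap c_m=\emptyset$. In a model, $c_n$ would be unanswered exactly when all $c_m$
with $m>n$ are answered. So some $c_n$ would be unanswered. Then $c_{n+1}$ and all
later questions would be answered, which violates the condition for $c_{n+1}$.
Thus there is no model and $\models\alpha:\emptyset$ holds, but no realizer learns
$\alpha:\emptyset$.

(3) In Example~\ref{ex:run}, leave the answers to $p_0$ out of the records. Use the
reasons $\emptyset$ for $h_0$, $\{h_n\}$ for $h_{n+1}$, and $\{h_n,h_{n+1}\}$ for
$a_n$. All records are then empty, and (\ref{eq:loop}) is a run.

(4) Add to that example a question $p_2=\{k_0,k_1,\ldots\}$ of level $2$, with
$k_n$ true at $X$ just when $a_n\notin X$. Define a realizer as follows,
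withholding any proposal that is not new. If $k_n\in X$, propose $a_n$ when
$h_{n+1}\in X$, and $h_{n+1}$ otherwise. If $X\cap p_2=\emptyset$, propose $k_n$
for the least $n$ with $h_n\in X$, or $h_0$ if there is no such $n$. With
$A_n=\{a_i\mid i<n\}$, consider the transitions
\[ A_n\cup\{h_n\}\ \to\ A_n\cup\{h_n,k_n\}\ \to\ A_n\cup\{h_n,k_n,h_{n+1}\}
   \ \to\ A_{n+1}\cup\{h_{n+1}\}, \]
with the reasons $\{h_n\}$, $\{k_n\}$ and $\{k_n,h_{n+1}\}$. Under the modified
definition $d(k_n)=\{h_n\}$ and all other records are empty. So these are steps for
every $n$.
\end{proof}

\section{Two algorithms to compute sound zeros}\label{sec:algo}

Suppose that $\Ans$, $\sim$ and $\prec$ are decidable, and that $\tr$ and $r$ are
computable on finite states. The steps from a finite configuration can then be
listed effectively, so any computable way of choosing among them finds a sound
zero over a weakly layered structure. For the rest of the paper the structure is
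layered. In this case one pass through the state suffices to perform a step.

\medskip
\noindent Algorithm \textbf{Learn}:
\begin{tabbing}
1. \= input a finite sound state $X$, and set $d(y):=\emptyset$ for $y\in X$\\[1mm]
2. \> while \= $r(X)\neq\emptyset$, choose any non-empty state
      $U\subseteq r(X)$\\[1mm]
3. \> \> for each $x\in U$, choose $u\subseteq X$ with $x\in r(u)$ and set
      $d(x):=\overline{u}_{\prec x}$\\[1mm]
4. \> \> $Y:=\emptyset$\\[1mm]
5. \> \> for \= each $y\in X\cup U$, in $\prec$-increasing order\\[1mm]
6. \> \> \> if $d(y)\subseteq Y$ and $y$ is true at $Y$, then
      $Y:=Y\cup\{y\}$\\[1mm]
7. \> \> $X:=Y$\\[1mm]
8. \> return $X$
\end{tabbing}

\begin{theorem}\label{thm:algo}
On input $X_0$, and whatever choices are made, \textbf{Learn} returns a finite
sound zero of $r$ after fewer than $2^{|H|}$ iterations, where $H=R(X_0,0)$ is
computable from $X_0$. An answer is dropped only if it is false at the new state
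or its record contains a dropped answer.
\end{theorem}

\begin{proof}
Let $X'$ be the value of $Y$ in line 7. When $y$ is examined, $Y=X'_{\prec y}$,
which coincides with $X'$ below $\lev(y)$. By layering, $y$ is kept if and only if
$d(y)\subseteq X'$ and $y$ is true at $X'$. This proves the last claim, and shows
that $X'$ is closed and sound.

Let $z$ be the least member of $U$. By induction along $\prec$, each
$y\in X_{\prec z}\cup\{z\}$ is examined with $Y=X_{\prec y}$. It is then kept,
since $d(y)\subseteq X_{\prec y}$ and $\tr(y,X_{\prec y})=\tr(y,X)=\mathsf{true}$.
So every iteration is a step, and Theorem~\ref{thm:term} applies.

By induction on their generation, all members of $\F(X_0,0)$ are subsets of the
finite set $X_0\cup H$. Hence we can compute this family by starting from the
subsets of $X_0$ and applying (F2) and (F3) until nothing is added. From it we
compute $H$.
\end{proof}

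\begin{example}
Take singleton questions $\{z_1\},\ldots,\{z_m\}$, where $z_i$ has level $i$ and is
always true. Let $r$ propose the missing answer of largest index, if there is one.
From $\emptyset$, the algorithm of \cite{BdL13} counts in binary and takes $2^m-1$
steps. Since $|H|=m$, the bound of Theorem~\ref{thm:term} is attained. On the same
input \textbf{Learn} drops nothing and stops after $m$ steps.
\end{example}

Records are needed when the realizer is given, as \S\ref{sec:example} shows. If we
may choose the realizer, completeness can be strengthened in another direction:
neither records nor knowledge of the levels is required. We no longer assume that
$\prec$ is decidable.

For a state $X$, define $X^\circ\subseteq X$ by recursion on levels, keeping
$x\in X$ just when it is true at $X^\circ\rs\lev(x)$. By induction on levels,
$X^\circ$ is the only $Y\subseteq X$ such that
\begin{equation}\label{eq:prune}
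Y=\{x\in X\mid x\text{ is true at }Y\}.
\end{equation}
So $X^\circ$ is sound, and equals $X$ if $X$ is sound. For $x$ new at $X$, put
$X*x=(X\cup\{x\})^\circ$. This operation adds $x$ and removes false answers only.
If $X$ is sound, $X*x$ includes $(X\rs(\lev(x)+1))\cup\{x\}$. With two levels, it
is the step of the tentative algorithm of \cite[\S 5]{BdL14}.

The map $X\mapsto X^\circ$ is continuous. Indeed, by induction on $\beta$ so is
$X\mapsto X^\circ\rs\beta$, since for a question $q$ the value $X^\circ\cap q$
depends continuously on $X\cap q$ and on the part of $X^\circ$ below the level of
$q$. The map is also recursive in $\sim$ and $\tr$. For (\ref{eq:prune}) defines a
$\Pi^0_1$ subclass of $2^{\Ans}$ relative to these and $X$, and the sole member of
such a class is uniformly recursive in the oracles.

Fix $\alpha$ and $P$. Say that the empty sequence \emph{succeeds} at $X$ if
$\alpha(X)\in P$. Say that a finite sequence of answers $x\sigma$ \emph{succeeds}
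at $X$ if $x$ is new at $X$ and $\sigma$ succeeds at $X*x$. For each sequence this
is a clopen condition on $X$, decidable relative to $\alpha$, $P$, $\sim$ and
$\tr$.

\begin{lemma}\label{lem:plan}
If $\models\alpha:P$, then at every sound state $X$ some sequence succeeds.
\end{lemma}

\begin{proof}
Build a model $M$ level by level, as in \cite[Theorem~3.4]{BdL14}, but with a
preference for $X$. For a question $q$ of level $\beta$, choose one of its answers
true at $M\rs\beta$ if there are any, and choose the member of $X\cap q$ if it is
among them. By layering $M$ is a model, so $\alpha(M)\in P$. Moreover every member
of $X\cup M$ that is true at $M$ belongs to $M$.

Each question $q$ has at most two answers in $X\cup M$. By continuity and layering
there is a finite set $D(q)$ of questions of lower level such that these answers
have the same truth values at $M$ as at any state agreeing with $M$ on $D(q)$. Take
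a finite set of questions such that every state $Y$ agreeing with $M$ on it has
$\alpha(Y)=\alpha(M)$, and close this set under $D$. The closure is finite by
K\"onig's lemma, since levels decrease. List it as $c_1,\ldots,c_k$ by
non-decreasing level.

Starting from $Y_0=X$, we define sound states $Y_i\subseteq X\cup M$ that agree
with $M$ on $c_1,\ldots,c_i$. As $D(c_i)\subseteq\{c_1,\ldots,c_{i-1}\}$, the
answers to $c_i$ in $X\cup M$ have the same truth values at $Y_{i-1}$ and at $M$.
If $Y_{i-1}$ answers $c_i$, its answer is therefore true at $M$ and belongs to $M$.
In this case, and also if neither state answers $c_i$, put $Y_i=Y_{i-1}$.
Otherwise $M\cap c_i=\{x\}$ with $x$ new at $Y_{i-1}$, and we put $Y_i=Y_{i-1}*x$.
This adds $x$ and changes nothing else at levels $\le\lev(x)$. Finally
$\alpha(Y_k)=\alpha(M)\in P$, so the sequence of added answers succeeds at $X$.
\end{proof}

\begin{theorem}[Completeness without Records]\label{thm:naive}
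Over a layered structure, let $\models\alpha:P$. There is a realizer
$r\vdash\alpha:P$, recursive in $\alpha$, $P$, $\sim$ and $\tr$, for which the loop
\[ \text{while } r(X)\neq\emptyset,\ \text{ choose } x\in r(X)
   \text{ and set } X:=X*x \]
stops, from every sound state, at a state $Y$ with $\alpha(Y)\in P$.
\end{theorem}

\begin{proof}
Enumerate the finite sequences of answers effectively, so that $\sigma$ always
precedes $x\sigma$. By Lemma~\ref{lem:plan}, for each state $X$ there is a first
sequence $\sigma_X$ that succeeds at $X^\circ$. It is found by finitely many clopen
and relatively decidable tests. Put $r(X)=\{x\}$ if $\sigma_X$ begins with an answer
$x$ that is new at $X$, and $r(X)=\emptyset$ otherwise. Then $r$ is a realizer,
recursive in the data.

Let $X$ be sound, so that $X^\circ=X$. If $\sigma_X$ is empty, then
$r(X)=\emptyset$ and $\alpha(X)\in P$. If $\sigma_X=x\sigma$, then $r(X)=\{x\}$ and
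$\sigma$ succeeds at the sound state $X*x$, so $\sigma_{X*x}$ strictly precedes
$\sigma_X$. Hence $r\vdash\alpha:P$, and the loop stops at a sound zero.
\end{proof}

This realizer hides an exhaustive search, and we claim no efficiency for it. The
point of Theorems~\ref{thm:main} and~\ref{thm:algo}, by contrast, is that they
apply to whatever realizer one is given.

\section{Concluding remarks and open problems}

Validity, interactive realizability and learnability by dependency-directed runs
coincide over weakly layered structures of any countable height. The argument
separates three ingredients. Continuity and the records confine the agent to
finitely many new answers. The priority order prevents her from cycling among
them. The condition on the valuation ensures that she can move until she reaches
a zero.

The proof of Theorem~\ref{thm:finite} is classical. Although $H$ is computable in
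the effective case, we have not bounded its size in terms of the levels and the
complexity of the realizer. Such a bound would allow a comparison with the ordinal
analysis of the $\varepsilon$-substitution method. We also do not know how far the
priority order may be changed during a run, as the order of variables is in
dynamic backtracking, without losing finiteness.

\end{document}
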